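# Arbitrarily slow DNR does not imply Turing incomparability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ambos-Spies, Kjos-Hanssen, Lempp and Slaman built an ω-model of DNR in which WWKL₀ fails. We build one whose Turing degrees are linearly ordered and which contains, relative to each of its members, a diagonally non-recursive function below every order function. This growth condition is optimal. The model comes from an initial segment of the Turing degrees of order type ω₁. We also show that, for every oracle X and every order function g, some g-bounded function that is DNR relative to X has minimal degree. This answers a question of Khan and Miller.

## 1. Introduction

An *order function* is a computable, nondecreasing, unbounded $g:\omega\to\omega\setminus\{0,1\}$. A function $f$ is $\mathrm{DNR}^X$ if $f(n)\ne\Phi^X_n(n)$ whenever the right side converges. It is $\mathrm{DNR}^X_g$ if also $f(n)<g(n)$ for all $n$. The principle DNR says that a $\mathrm{DNR}^X$ function exists for every $X$. We write $K$ for prefix-free complexity and identify $N$ with $\{0,\dots,N-1\}$.

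### Previous results

Ambos-Spies, Kjos-Hanssen, Lempp and Slaman [1] separated DNR from WWKL₀ by constructing an ω-model of DNR with no Martin-Löf random real. Three lines of later work are relevant.

1. **Slow growth.** For every order function $g$, some $\mathrm{DNR}_g$ function computes no Martin-Löf random real (Greenberg and Miller [7]), and some such function computes no Kurtz random real (Khan and Miller [10]).

2. **Minimal degrees.** The two halves of a Martin-Löf random real are Turing incomparable, so a minimal degree computes no such real. Kumabe and Lewis [11] constructed a minimal DNR degree. Khan [10] obtained $\mathrm{DNR}^X_g$ functions of minimal degree for arbitrary $X$ and very fast-growing $g$, and Liu [13] lowered the bound. The best bound so far is linear, due to Liu [14], who also constructed a minimal degree of effective Hausdorff dimension 1. Whether every order function suffices was asked in [10] and is left open in [14, Question 1.4].

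3. **Linearly ordered models.** Cai, Greenberg and McInerney [2] constructed an initial segment $\mathbf a_1<\mathbf a_2<\cdots$ of the degrees with each $\mathbf a_{n+1}$ DNR relative to $\mathbf a_n$. Thus DNR does not even imply that incomparable degrees exist. Their forcing uses bounds that dominate every iterated exponential.

### New results

Say that $Y$ **evades** $X$ if the following holds. Whenever $(N_i)$ is a computable sequence of positive integers, $g$ is an order function, and $W_i\subseteq N_i$ are uniformly $X$-c.e. sets with $|W_i|\le N_i/g(i)$, there is $f\le_T Y$ with $f(i)\in N_i\setminus W_i$ for all $i$. This depends only on the degrees of $X$ and $Y$.

**Proposition 1.1.** *If $Y$ evades $X$, then for every order function $g$:*

*(a) $Y$ computes a $\mathrm{DNR}^X_g$ function;*

*(b) $Y$ computes a real $R$ with $K^X(R\restriction n)\ge n-g(n)$ for all $n$.*

**Theorem A.** *There is an initial segment $\mathbf 0=\mathbf a_0<\mathbf a_1<\dots<\mathbf a_\alpha<\cdots$ $(\alpha<\omega_1)$ of the Turing degrees, consisting of hyperimmune-free degrees, such that $\mathbf a_\beta$ evades $\mathbf a_\alpha$ whenever $\alpha<\beta$.*

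**Corollary 1.2.** *There is an ω-model $\mathcal M$ of RCA₀ with the following properties.*

*(a) For every $X\in\mathcal M$ and every nondecreasing unbounded $g\ge2$ in $\mathcal M$, the model contains a $\mathrm{DNR}^X_g$ function and a real $R$ with $K^X(R\restriction n)\ge n-g(n)$ for all $n$.*

*(b) Any two members of $\mathcal M$ are Turing comparable. In particular, WWKL₀ fails in $\mathcal M$.*

**Theorem B.** *For every $X$ there is a minimal degree that evades $X$. This single degree contains a $\mathrm{DNR}^X_g$ function for every order function $g$.*

Theorem A strengthens the separations of [1] and [2]. It replaces fast-growing bounds by all order functions simultaneously, and extends the chain of [2] from length ω to length ω₁. Theorem B replaces the linear bound of [14] by all order functions. It answers [14, Question 1.4] negatively: for an instance $x$ in the sense of that paper, take $X=x$, $N_i=g(i)$ and $W_i=\{x(i)\}\cap N_i$.

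**The growth conditions are optimal.** A DNR function with a constant bound has PA degree [9], and so computes a Martin-Löf random real. A real with $K(R\restriction n)\ge n-O(1)$ is itself Martin-Löf random. In either case there are incomparable degrees below it, by van Lambalgen's theorem (see [5]). Hence, for computable nondecreasing $g\ge2$, the principle "for every $X$ there is a $\mathrm{DNR}^X_g$ function" yields incomparable degrees in all its ω-models if and only if $g$ is bounded.

### Method and credit

We use Kumabe's bushy trees. The conditions of Section 3, and Lemmas 3.1 and 3.2, are adapted from [2, 10, 11, 14]. There are two new ingredients.

The first is a way to split above all nodes of a level while losing only an *absolute constant* factor of bushiness. Liu [14, §2] splits by a random partition of the output space, losing a factor logarithmic in the number of nodes. Our Lemma 4.1 plays the role of his Lemma 2.7. We remove the logarithm by combining the Margulis–Russo formula with Friedgut's junta theorem, a device taken from Dinur and Safra [4] and Dinur and Friedgut [3]. Lemma 2.3 is similar in spirit to the theorem on agreeable sets in [15].

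The second is a property of oracles, *recoverability*, modelled on Lewis's tree bases [12]. It turns minimal covers into strong minimal covers, and our forcing preserves it. We can therefore add one degree at a time, without the systems of trees used in [1, 2].

## 2. Large families of clopen sets

For a finite set $\Omega$, let $\mu_\theta$ be the distribution of a random subset that contains each point independently with probability $\theta$. For $f:\mathcal P(\Omega)\to\{0,1\}$, put
$$I_\theta(f)=\sum_{x\in\Omega}\mu_\theta\{B: f(B)\ne f(B\,\triangle\,\{x\})\}.$$
We use three published results.

- **Harris's inequality** [8]. Upward closed events $\mathcal E_1,\dots,\mathcal E_n$ satisfy $\mu_\theta(\bigcap_i\mathcal E_i)\ge\prod_i\mu_\theta(\mathcal E_i)$.
- **The Margulis–Russo formula** [16, §8.4]. If $f$ is increasing, then $\frac{d}{d\theta}\mu_\theta(f=1)=I_\theta(f)$.
- **Friedgut's junta theorem** ([6]; for biased measures see [16, §10.3]). For every $\varepsilon>0$ there is $t$, independent of $\Omega$, with the following property. If $\theta\in[1/4,1/2]$ and $I_\theta(f)\le4$, then there are $J\subseteq\Omega$ with $|J|\le t$ and a Boolean function $f'(B)$ depending only on $B\cap J$ such that $\mu_\theta(f\ne f')\le\varepsilon$.

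A *family* is a collection of clopen subsets of $2^\omega$ that is closed under clopen supersets. For a set $J$ of binary strings, $[J]$ is the set of reals extending a member of $J$. We write $\overline C$ for $2^\omega\setminus C$. Pieces of a partition may be empty.

**Definition 2.1.** A *certificate* for a family $\mathcal U$ is a triple $(r,k,m)$, with integers $1\le k<r/4$ and a function $m:\omega\to\omega$, such that:

> for every $t$, every $J\subseteq 2^{m(t)}$ with $|J|\le t$, and every partition of $\overline{[J]}$ into $r$ clopen pieces, the union of some $k$ pieces belongs to $\mathcal U$.

Here $2^{m(t)}$ is the set of binary strings of length $m(t)$.

A certificate remains one if $m$ is increased. To see this, truncate the strings in $J$ to the old length, which enlarges $[J]$, and intersect the pieces with the smaller complement.

**Lemma 2.2.** *Let $(r,k,m)$ be a certificate for $\mathcal U$, let $J\subseteq2^{m(t)}$ have size at most $t$, and let $k/r\le\theta\le1$. Partition $\overline{[J]}$ into any finite number of clopen pieces, and select each piece independently with probability $\theta$. Then the union of the selected pieces is in $\mathcal U$ with probability at least $2^{-r}$.*

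*Proof.* Colour the pieces independently and uniformly with $r$ colours. In every outcome, the union of some $k$ colour classes is in $\mathcal U$. So some fixed set of $k$ colours succeeds with probability at least $2^{-r}$. Each piece receives one of these colours independently with probability $k/r$. Raising this probability to $\theta$ can only help, because $\mathcal U$ is upward closed. ∎

**Lemma 2.3 (intersection).** *If $\mathcal U_i$ has certificate $(r_i,k_i,m_i)$ for $1\le i\le n$, then $\bigcap_i\mathcal U_i$ has a certificate $(r,k,\max_i m_i)$, where $r$ and $k$ are computable from the $r_i$ and $k_i$.*

*Proof.* Put
$$\theta=\max_i k_i/r_i,\qquad \eta=(1/4-\theta)/2,\qquad \delta=2^{-\sum_i r_i}.$$
Choose $r>1/(\delta\eta^2)$ such that $k=(\theta+\eta)r$ is an integer. Then $1\le k<r/4$.

Given $J$ and a partition into $r$ pieces as in Definition 2.1, select pieces independently with probability $\theta$. By Lemma 2.2 and Harris's inequality, their union lies in every $\mathcal U_i$ with probability at least $\delta$. By Chebyshev's inequality, more than $k$ pieces are selected with probability at most $1/(\eta^2r)<\delta$. So some union of at most $k$ pieces lies in every $\mathcal U_i$. Add pieces to make exactly $k$. ∎

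**Lemma 2.4 (halving).** *If $\mathcal U$ has a certificate, then there is a clopen $C$ with $C\in\mathcal U$ and $\overline C\in\mathcal U$.*

*Proof.* Let $(r,k,m)$ be the certificate. Put $\delta=2^{-r}$ and $\varepsilon=\delta/4$, and take $t$ from Friedgut's theorem. Let $\Omega=2^{m(t)}$. For $B\subseteq\Omega$, let $f(B)=1$ iff $[B]\in\mathcal U$.

The function $f$ is increasing. By the Margulis–Russo formula and the mean value theorem, $I_\theta(f)\le4$ for some $\theta\in(1/4,1/2)$. Take $J$ and $f'$ from Friedgut's theorem.

By Lemma 2.2, the event $f(B\setminus J)=1$ has $\mu_\theta$-probability at least $\delta$. It implies $f(B)=1$, and it is independent of the event $f'(B)=0$. Hence
$$\delta\,\mu_\theta(f'=0)\le\mu_\theta(f\ne f')\le\varepsilon .$$
It follows that $\mu_\theta(f=0)\le 1/4+\varepsilon<1/2$. By monotonicity, $\mu_{1/2}(f=1)>1/2$. So $f(B)=f(\Omega\setminus B)=1$ for some $B$. Take $C=[B]$. ∎

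## 3. The forcing

### Bushy trees

Let $H=\{\tau\in\omega^{<\omega}:\tau(n)<n+2\text{ for all }n<|\tau|\}$. A *tree with root $\sigma$* is a set of extensions of $\sigma$ in $H$ that contains $\sigma$ and is closed under initial segments of length at least $|\sigma|$. Its set of infinite paths is $[T]$. For $\tau\in H$, we write $[\tau]$ for the set of paths of $H$ extending $\tau$.

A *rate* is a function from $\omega$ to the positive rationals. An inequality between rates holds *from $\tau$ on* if it holds at all $n\ge|\tau|$.

A tree is *$u$-bushy* if each non-leaf $\tau$ has at least $u(|\tau|)$ children in it. Only the values of $u$ from the root on matter. A set $Z$ is *$u$-big above $\tau$* if some finite $u$-bushy tree with root $\tau$, called a *witness*, has all its leaves in $Z$. Otherwise $Z$ is *$u$-small above $\tau$*. If $\tau$ and $Z$ lie in a tree $T$, so does every witness. For $A$-c.e. $Z$ and $A$-computable $u$, bigness is uniformly $A$-c.e.

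We use two standard facts.

**(B1)** If $Z\cup Z'$ is $(u+u')$-big above $\tau$, then $Z$ is $u$-big or $Z'$ is $u'$-big above $\tau$. This follows by induction on the height of a witness, using the pigeonhole principle at the root.

**(B2)** Attaching $u$-bushy trees at the leaves of a $u$-bushy tree gives a $u$-bushy tree. So if $Z$ is $u$-small above $\tau$, then $\tau\notin Z$, and $Z$ is $u$-big above fewer than $u(|\tau|)$ children of $\tau$.

### Conditions

Fix an oracle $A$. For $A$-computable rates, write $b\ll w$ if from $c\in\omega$ one can $A$-compute a level beyond which $cb\le w$.

An **$A$-condition** is a pair $p=(T,S)$ of trees $S\subseteq T$ with a common root $\sigma$, together with $A$-computable rates $(w,b)$, such that:

- $T$ is $A$-c.e.;
- $1\le b\ll w$, and $b<w$ from $\sigma$ on;
- every $\tau\in S$ has at least $w(|\tau|)$ children in $T$, and at most $b(|\tau|)$ of its children in $T$ are outside $S$.

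There is no restriction on the complexity of $S$. The condition is **effective** if, in addition, $T$ is $A$-computable, $T\setminus S$ is $A$-c.e., and *every* $\tau\in T$ has at least $w(|\tau|)$ children in $T$.

Put $[p]=[S]$. This set is compact, and it is infinite because $w-b$ is positive from the root on and tends to infinity. If $p$ is effective, $[p]$ is a $\Pi^0_1(A)$ class. Write $q\le p$ if $[q]\subseteq[p]$.

The pair $(H,H)$, with $w(n)=n+2$ and $b=1$, is an effective $\emptyset$-condition. An (effective) $A$-condition remains one for every oracle that computes $A$.

A *middle rate* for $p$ is an $A$-computable rate $v$ such that
$$b\ll v\ll w,\qquad\text{and}\qquad 10b\le v\le w/10\ \text{ from the root on.}$$
The rate $v=b\lceil\sqrt{w/b}\,\rceil$ is a middle rate once both trees are restricted to the extensions of a sufficiently long node of $S$. So, when looking for $q\le p$, we may always assume that $p$ has a middle rate. Unless stated otherwise, $T,S,\sigma,w,b$ refer to the condition called $p$.

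Two further facts follow directly from the definitions.

**(B3)** Let $F\subseteq T$ be a finite $u$-bushy tree with root in $S$, where $u>b$ from that root on. Then $F\cap S$ is $(u-b)$-bushy, and its leaves are leaves of $F$.

**(B4)** Let $p$ be effective with middle rate $v$. Let $F_0,F_1,\dots$ be an $A$-computable sequence of finite $v$-bushy subtrees of $T$ with root $\sigma$. Suppose each is obtained from the previous one by attaching trees at leaves, and the least length of a leaf tends to infinity. Put $T'=\bigcup_nF_n$. Then $(T',S\cap T')$, with rates $(v,b)$, is an effective $A$-condition below $p$.

**Lemma 3.1 (pruning).** *Let $p$ be an $A$-condition, let $\tau\in S$, and let $u\ll w$ satisfy $b+u<w$ from $\tau$ on. Suppose $Z\subseteq T$ is upward closed in $T$ and $u$-small above $\tau$. Then:*

*(a) $Z$ is $u$-small above arbitrarily long nodes of $S$ extending $\tau$.*

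*(b) There is an $A$-condition $q\le p$ such that no member of $[q]$ has an initial segment in $Z$. If $p$ is effective and $Z$ is $A$-c.e., then $q$ is effective.*

*Proof.* Let $T'$ be the part of $T$ above $\tau$. Let $S'$ consist of those $\rho\in S\cap T'$ such that $Z$ is $u$-small above every $\rho'$ with $\tau\subseteq\rho'\subseteq\rho$. By (B2), $q=(T',S')$ is a condition with rates $(w,b+u)$. The tree $S'$ has no leaves and is disjoint from $Z$. If $T\setminus S$ and $Z$ are $A$-c.e., so is $T'\setminus S'$. ∎

For an effective $p$ and a $\Sigma^0_1(A)$ class $O\subseteq[H]$, put
$$\widehat O=\{\tau\in T:[p]\cap[\tau]\subseteq O\}.$$
This set is upward closed in $T$ and contains $T\setminus S$. By effective compactness it is $A$-c.e., uniformly in $O$. A path $G\in[p]$ lies in $O$ iff it has an initial segment in $\widehat O$.

**Lemma 3.2.** *If $p$ is an effective $A$-condition and $P$ is a $\Pi^0_2(A)$ class, then there is an effective $A$-condition $q\le p$ with $[q]\subseteq P$ or $[q]\cap P=\emptyset$.*

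*Proof.* Let $v$ be a middle rate, and write $P=\bigcap_nO_n$ with the $O_n$ uniformly $\Sigma^0_1(A)$. If some $\widehat{O_n}$ is $v$-small above some node of $S$, Lemma 3.1 gives $q$ with $[q]\cap P=\emptyset$.

Otherwise every $\widehat{O_n}$ is $v$-big above every node of $T$. Let $F_0=\{\sigma\}$. To obtain $F_{n+1}$, attach to each leaf of $F_n$ all its children in $T$, and attach to each child a $v$-bushy witness for $\widehat{O_n}$. Then (B4) gives $q$ with $[q]\subseteq P$. ∎

**Lemma 3.3 (evading).** *Let $p$ be an $A$-condition, $(N_i)$ a computable sequence of positive integers, and $g$ an order function. Let $W_i\subseteq N_i$ satisfy $|W_i|\le N_i/g(i)$. Then there is an $A$-condition $q\le p$ such that, for every $G\in[q]$, some $f\le_TA\oplus G$ has $f(i)\in N_i\setminus W_i$ for all $i$. If $p$ is effective and the $W_i$ are uniformly $A$-c.e., then $q$ is effective.*

*Proof.* We may assume $100b\le w$ from the root on. Fix $i_0$ with $g(i_0)\ge4$. Choose an $A$-computable increasing sequence of levels $n_i\ge|\sigma|$, for $i\ge i_0$, with $w(n_i)\ge N_i$. Put $M_i=\lfloor w(n_i)/N_i\rfloor$, so that $w(n_i)/2\le M_iN_i\le w(n_i)$.

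At each node of length $n_i$, number the children $0,1,\dots$ in the order in which they enter $T$. Delete those numbered $M_iN_i$ or more, together with their extensions. Label each remaining child by its number modulo $N_i$. This gives a tree $T'$. Obtain $S'$ from $S\cap T'$ by deleting every node of length $n_i+1$ whose label is in $W_i$, together with its extensions.

Put $b'(n_i)=b(n_i)+w(n_i)/g(i)$, and $b'=b$ at other levels. Then $b'\ll w/2$, and $b'<w/2$ from the root on. Since $M_i|W_i|\le w(n_i)/g(i)$, the pair $q=(T',S')$ is a condition with rates $(w/2,b')$. It is effective under the stated hypotheses.

For $G\in[q]$ and $i\ge i_0$, let $f(i)$ be the label of $G\restriction(n_i+1)$. The finitely many other values can be chosen because $W_i\ne N_i$. ∎

## 4. A dichotomy for functionals

An *$A$-functional* is an $A$-computable monotone map $\Gamma:H\to2^{<\omega}$. Put $\Gamma(G)=\bigcup_n\Gamma(G\restriction n)$, and call this value *partial* if it is a finite string. Every real computable from $A\oplus G$ is $\Gamma(G)$ for some $A$-functional $\Gamma$. Given a condition and a clopen $C\subseteq2^\omega$, put
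$$\Gamma^{-1}(C)=\{\rho\in T:\text{every real extending }\Gamma(\rho)\text{ lies in }C\}.$$

**Lemma 4.1.** *Let $p$ be an $A$-condition with middle rate $v$, and let $\Gamma$ be an $A$-functional. At least one of the following holds.*

*(i) There are an $A$-condition $q\le p$, effective if $p$ is, and a finite set $Q$ of $A$-computable reals such that, for every $G\in[q]$, $\Gamma(G)$ is partial or belongs to $Q$.*

*(ii) There is a partial $A$-computable function $(\tau,t)\mapsto m_\tau(t)$ such that, for every $\tau\in S$, $(5,1,m_\tau)$ is a certificate for*
$$\mathcal U_\tau=\{C:\Gamma^{-1}(C)\text{ is }v\text{-big above }\tau\}.$$

*Proof.* For finite $Q\subseteq2^\omega$ and $\ell\in\omega$, let
$$Z(Q,\ell)=\{\rho\in T:|\Gamma(\rho)|\ge\ell\text{ and no member of }Q\text{ extends }\Gamma(\rho)\}.$$
This set is upward closed in $T$. Call $Q$ a *trap* if there are $\ell$, an integer $c\ge1$ and $\tau\in S$ such that $b+cv<w$ from $\tau$ on and $Z(Q,\ell)$ is $cv$-small above $\tau$.

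**Case 1: there is a trap.** Take a trap $Q$ of least size $t$, with corresponding $\ell,c,\tau$. By Lemma 3.1(a), we may lengthen $\tau$ so that $b+2cv<w$ from $\tau$ on.

We claim that $Q$ is the only set $Q'$ of size at most $t$ for which $Z(Q',\ell)$ is $cv$-small above $\tau$. Suppose $Q'\ne Q$ is another. Then $|Q\cap Q'|<t$. Choose $\ell'\ge\ell$ so that distinct members of $Q\cup Q'$ differ below $\ell'$. A string of length at least $\ell'$ is extended by at most one member of $Q\cup Q'$, so
$$Z(Q\cap Q',\ell')\subseteq Z(Q,\ell)\cup Z(Q',\ell).$$
By (B1), the left side is $2cv$-small above $\tau$. Thus $Q\cap Q'$ is a smaller trap, a contradiction.

If $t\ge1$, consider the tuples $(y_1,\dots,y_t)$ of reals for which $Z(\{y_1,\dots,y_t\},\ell)$ is $cv$-small above $\tau$. They form a $\Pi^0_1(A)$ class, because bigness is witnessed by a finite tree and finite initial segments of the $y_j$. By the claim, this class consists of the orderings of $Q$. It is finite, so its members are $A$-computable.

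Thus, whether or not $t=0$, all members of $Q$ are $A$-computable and $Z(Q,\ell)$ is $A$-c.e. Apply Lemma 3.1(b) to this set. If $G\in[p]$ and $\Gamma(G)$ is a real outside $Q$, then $G$ has an initial segment in $Z(Q,\ell)$. So (i) holds.

**Case 2: there is no trap.** We have $b+6v<w$ from the root on, so every $Z(Q,\ell)$ is $6v$-big above every $\tau\in S$. Let $m_\tau(t)$ be the first $m$ found, in an $A$-computable search, such that
$$\Gamma^{-1}\big(\overline{[J]}\big)\text{ is }6v\text{-big above }\tau\quad\text{for all }J\subseteq2^m\text{ with }|J|\le t.\tag{1}$$

We check that the search halts for $\tau\in S$. The case $J=\emptyset$ is trivial. For each tuple $(y_1,\dots,y_t)$, a witness for $Z(\{y_1,\dots,y_t\},0)$ gives the bigness in (1) for $J=\{y_1\restriction m,\dots,y_t\restriction m\}$ and all large $m$. The set of tuples for which a given $m$ works is clopen and increases with $m$. By compactness, one $m$ works for all tuples.

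Now let $\tau\in S$, let $J\subseteq2^{m_\tau(t)}$ have size at most $t$, and partition $\overline{[J]}$ into clopen sets $C_1,\dots,C_5$. Choose $\ell$ so that each $C_j$ is a union of cylinders of length $\ell$. By (1) and (B3), there is a finite $5v$-bushy tree with root $\tau$ and leaves in $S\cap\Gamma^{-1}(\overline{[J]})$. Attach to each leaf a $6v$-bushy witness for $Z(\emptyset,\ell)$. Each new leaf lies in some $\Gamma^{-1}(C_j)$. By (B1), some $C_j$ belongs to $\mathcal U_\tau$. So (ii) holds. ∎

## 5. Proof of Theorem B

**Lemma 5.1.** *For every $\emptyset$-condition $p$ and every $\emptyset$-functional $\Gamma$, there is a $\emptyset$-condition $q\le p$ such that, for every $G\in[q]$, $\Gamma(G)$ is partial, is computable, or computes $G$.*

*Proof.* Let $v$ be a middle rate. We may assume that Lemma 4.1(ii) holds. Choose computable levels $|\sigma|=n_0<n_1<\cdots$ such that $v\ge2(i+1)b$ at all levels $n\ge n_i$. Put $v_i=v-ib$. Then $v_{i+1}\ge v/2$ at all levels $n\ge n_i$.

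Let $F\subseteq T$ be a finite $v_i$-bushy tree whose root $\alpha$ has length $n_i$. A *refinement* of $F$ is a finite $v_{i+1}$-bushy tree $F^*\subseteq T$ with root $\alpha$ such that:

- every leaf of $F^*$ has length at least $n_{i+1}$ and extends a leaf of $F$;
- leaves of $F^*$ with different restrictions to $n_{i+1}$ have incomparable $\Gamma$-values.

Being a refinement is a c.e. property.

*Claim. If $\alpha\in S$, then $F$ has a refinement.*

Start with $F\cap S$, which is $v_{i+1}$-bushy by (B3). Extend each leaf shorter than $n_{i+1}$ by all its extensions in $S$ up to that length. Then treat the finitely many nodes $\beta$ of length $n_{i+1}$ in this tree one at a time, keeping the tree inside $S$.

To treat $\beta$, apply Lemmas 2.3 and 2.4 to find a clopen $C$ such that $C,\overline C\in\mathcal U_\tau$ for *every* current leaf $\tau$. At each leaf extending $\beta$, take a $v$-bushy witness for $\Gamma^{-1}(C)$. At every other leaf, take one for $\Gamma^{-1}(\overline C)$. Intersect these witnesses with $S$ and attach them.

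The attached trees are $(v-b)$-bushy, so the whole tree stays $v_{i+1}$-bushy. Leaves extending $\beta$ now have $\Gamma$-values incomparable with those of all leaves not extending $\beta$, and later extensions preserve this. The final tree is a refinement, which proves the claim.

We now enumerate a tree $T'$. Put $\sigma$ into $T'$ and let $F_\sigma=\{\sigma\}$. Whenever $F_\alpha$ has been defined, with $|\alpha|=n_i$, search for a refinement $F^*_\alpha$. If one is found, put its nodes of length at most $n_{i+1}$ into $T'$. For each of its nodes $\beta$ of length $n_{i+1}$, let $F_\beta$ be the part of $F^*_\alpha$ above $\beta$.

By the claim, the search succeeds whenever $\alpha\in S$. So every node $\tau\in S\cap T'$ has at least $v(|\tau|)/2$ children in $T'$. Hence $q=(T',S\cap T')$ is a condition with rates $(v/2,b)$.

Let $G\in[q]$ and let $\alpha=G\restriction n_i$. By induction on $j\ge i$, every leaf of $F^*_{G\restriction n_j}$ extends a leaf of $F^*_\alpha$. Taking $j$ large shows that $G$ extends a leaf of $F^*_\alpha$.

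Suppose $\Gamma(G)$ is a real. Given $\alpha$, we can compute $F^*_\alpha$ and use $\Gamma(G)$ to find a leaf $\rho$ with $\Gamma(\rho)\subset\Gamma(G)$. By the splitting property, $\rho\restriction n_{i+1}=G\restriction n_{i+1}$. Starting from $\sigma$, this computes $G$ from $\Gamma(G)$. ∎

*Proof of Theorem B.* Starting from $(H,H)$, build a decreasing sequence of $\emptyset$-conditions $p_n$. Apply Lemma 5.1 to every $\emptyset$-functional, and Lemma 3.3 to each of the countably many instances in the definition of evading $X$. By compactness there is $G\in\bigcap_n[p_n]$.

Then $G$ evades $X$, and every noncomputable real below $G$ computes $G$. By Proposition 1.1(a), proved in Section 8, $G$ computes a $\mathrm{DNR}^X_g$ function for each order function $g$. These functions are noncomputable. So $G$ has minimal degree, and each of them has the degree of $G$. ∎

## 6. Recoverable oracles

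Relativizing Section 5 to $A$ would give only $A\oplus\Gamma(G)\ge_TG$. For an initial segment, $\Gamma(G)$ must compute $A$ as well.

A *position* is a finite sequence of clopen subsets of $2^\omega$. We write $sC$ for the position $s$ followed by $C$.

**Definition 6.1.** An *$A$-game* is an $A$-c.e. set $\mathcal G$ of positions, containing the empty position and closed under initial segments, with the following property. There are partial $A$-computable functions $s\mapsto(r_s,k_s)$ and $(s,t)\mapsto m_s(t)$ such that, for every $s\in\mathcal G$,
$$\mathcal G(s)=\{C:sC\in\mathcal G\}$$
is a family with certificate $(r_s,k_s,m_s)$. An *index* of the game consists of indices for $\mathcal G$ and these two functions. A *branch* is an infinite sequence all of whose finite initial segments are in $\mathcal G$.

The oracle $A$ is **recoverable** if every $A$-game has an $A$-computable branch $(C_j)$ such that every $Y\in\bigcap_jC_j$ computes $A$.

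Recoverability depends only on the degree of $A$. A family with a certificate is nonempty, so every $\emptyset$-game has a computable branch. Hence $\emptyset$ is recoverable.

The next lemma will give both strong minimality and the preservation of recoverability.

**Lemma 6.2 (fusion).** *Let $A$ be recoverable, and let $p$ be an effective $A$-condition with middle rate $v$. Let $Z_s\subseteq T$, indexed by positions, be uniformly $A$-c.e. and upward closed in $T$. Suppose that $Z_{\langle\rangle}=T$ and that $Z_{sC}\subseteq Z_{sD}$ whenever $C\subseteq D$. Put*
$$\mathcal V(s,\rho)=\{C:Z_{sC}\text{ is }v\text{-big above }\rho\}.$$
*Assume the following.*

> *$(*)$ Given $s$ and $\tau\in Z_s$, one can $A$-compute a number $L(s,\tau)$. Given also $\rho\in T$ extending $\tau$ with $|\rho|\ge L(s,\tau)$, one can uniformly $A$-compute a certificate for $\mathcal V(s,\rho)$.*

*Then there is an effective $A$-condition $q\le p$ such that every $G\in[q]$ has an $(A\oplus G)$-computable sequence $(C_j)$ of clopen sets satisfying:*

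*(a) for every $j$, $G$ has an initial segment in $Z_{\langle C_0,\dots,C_{j-1}\rangle}$;*

*(b) every $Y\in\bigcap_jC_j$ computes $A\oplus G$.*

*Proof.* A *state* is a finite $v$-bushy subtree of $T$ with root $\sigma$ in which each leaf $\tau$ is labelled by a position $s_\tau$ with $\tau\in Z_{s_\tau}$. The initial state is $\{\sigma\}$ with the empty label. We use two $A$-effective operations on states.

*Preparing.* Take the least $L$ that exceeds $|\tau|$ and $L(s_\tau,\tau)$ for every leaf $\tau$. Attach to each leaf all its extensions in $T$ up to length $L$. The new leaves inherit the labels. Associate with the prepared state the family
$$\mathcal W=\bigcap_{\rho\text{ a leaf}}\mathcal V(s_\rho,\rho).$$
It is $A$-c.e. By $(*)$ and Lemma 2.3, we can $A$-compute a certificate for it.

*Playing.* Suppose a set $C_\rho\in\mathcal W$ is given for each leaf $\rho$ of a prepared state. Attach at $\rho$ the first $v$-bushy witness found for $Z_{s_\rho C_\rho}$, and label its leaves $s_\rho C_\rho$.

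Fix a computable pairing bijection with $n\le\langle n,a\rangle$. *Round $i=\langle n,a\rangle$* takes a clopen set $D_i$ as input and has two steps.

1. Prepare the state. Wait until $D_i$ appears in the associated family $\mathcal W$. Play $D_i$ at every leaf.
2. Prepare again. Search for a clopen $E_i$ such that both $E_i$ and $\overline{E_i}$ lie in the new associated family. Play $E_i$ at the leaves $\rho$ with $\rho(n)=a$, and $\overline{E_i}$ at all other leaves.

The rounds are run in order from the initial state. The search in step 2 succeeds by Lemma 2.4. The value $\rho(n)$ is defined because every preparation lengthens all leaves. So a round terminates exactly when its input belongs to the family $\mathcal W$ of step 1.

Let $\mathcal G$ be the set of positions $\langle D_0,\dots,D_{i-1}\rangle$ on which the first $i$ rounds terminate. It is $A$-c.e. For $s\in\mathcal G$, the family $\mathcal G(s)$ is the family $\mathcal W$ in step 1 of the next round, and we can $A$-compute its certificate from $s$. Thus $\mathcal G$ is an $A$-game.

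Since $A$ is recoverable, $\mathcal G$ has an $A$-computable branch $(D_i)$ such that every member of $\bigcap_iD_i$ computes $A$. Run all the rounds on this branch. The resulting states and the sequence $(E_i)$ are $A$-computable. Let $q$ be the condition given by (B4).

A path $G\in[q]$ passes through exactly one leaf of each state. The labels of these leaves extend one another, and their union is an $(A\oplus G)$-computable sequence $(C_j)$ satisfying (a). For $i=\langle n,a\rangle$,
$$C_{2i}=D_i,\qquad C_{2i+1}=\begin{cases}E_i&\text{if }G(n)=a,\\ \overline{E_i}&\text{otherwise.}\end{cases}$$
Let $Y\in\bigcap_jC_j$. Then $Y\in\bigcap_iD_i$, so $Y$ computes $A$, and hence the sequence $(E_i)$. Finally, $G(n)=a$ iff $Y\in E_{\langle n,a\rangle}$. So $Y$ computes $G$, which proves (b). ∎

**Lemma 6.3.** *Let $A$ be recoverable and let $p$ be an effective $A$-condition.*

*(a) For every $A$-functional $\Gamma$ there is an effective $A$-condition $q\le p$ such that, for every $G\in[q]$, $\Gamma(G)$ is partial, is $A$-computable, or computes $A\oplus G$.*

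*(b) There is an effective $A$-condition $q\le p$ such that every $G\in[q]$ computes $A$.*

*Proof.* (a) Take a middle rate $v$ and apply Lemma 4.1. In case (i) we are done. In case (ii), put
$$Z_{\langle\rangle}=T,\qquad Z_{sC}=\Gamma^{-1}(C)\cup(T\setminus S).$$
We verify $(*)$ with $L(s,\tau)=0$. Given $\rho\in T$ and $t$, wait until either $m_\rho(t)$ converges or $\rho$ is enumerated into $T\setminus S$. Let $m(t)$ be $m_\rho(t)$ if the former is seen first, and $0$ otherwise.

If $\rho\in S$, then $m=m_\rho$ and $\mathcal V(s,\rho)\supseteq\mathcal U_\rho$. If $\rho\notin S$, then $\mathcal V(s,\rho)$ contains every clopen set. In both cases $(5,1,m)$ is a certificate.

Take $q$ from Lemma 6.2, and let $G\in[q]$ with its sequence $(C_j)$. No initial segment of $G$ is in $T\setminus S$, so $G$ has an initial segment in each $\Gamma^{-1}(C_j)$. If $\Gamma(G)$ is a real, it therefore lies in $\bigcap_jC_j$ and computes $A\oplus G$.

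(b) Apply the same argument to $\Gamma(\tau)=0^{\tau(0)}1\,0^{\tau(1)}1\cdots0^{\tau(|\tau|-1)}1$. On paths this map is total and injective. Every condition has infinitely many paths, so case (i) is impossible. Hence $G\ge_T\Gamma(G)\ge_TA$ for all $G\in[q]$. ∎

**Lemma 6.4 (preservation).** *Let $A$ be recoverable, $p$ an effective $A$-condition, and $e$ an index. There is an effective $A$-condition $q\le p$ such that the following holds for every $G\in[q]$. If $e$ is an index of a $G$-game, then that game has an $(A\oplus G)$-computable branch $(C_j)$ such that every member of $\bigcap_jC_j$ computes $A\oplus G$.*

*Proof.* Write $\mathcal G^G$ and $(r^G_s,k^G_s,m^G_s)$ for the objects that $e$ defines with oracle $G$.

The class $P=\{G:e\text{ is an index of a }G\text{-game}\}$ is $\Pi^0_2$. Indeed, each requirement in Definitions 2.1 and 6.1 says that, for all choices of certain finite objects, one $\Sigma^0_1(G)$ statement implies another. For example, if $s\in\mathcal G^G$ and $r^G_s,k^G_s,m^G_s(t)$ converge to given values, then for a given $J$ and partition, one of finitely many positions $sC$ belongs to $\mathcal G^G$.

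By Lemma 3.2 we may assume $[p]\subseteq P$, since otherwise we can make the conclusion vacuous. Take a middle rate $v$, and put
$$O_s=\{G:s\in\mathcal G^G\},\qquad Z_s=\widehat{O_s}.$$
Because $[p]\subseteq P$, we have $Z_{\langle\rangle}=T$, and $Z_{sC}\subseteq Z_{sD}$ for $C\subseteq D$. It remains to verify $(*)$.

Let $\tau\in Z_s$. For every $G\in[p]\cap[\tau]$, the triple $(r^G_s,k^G_s,m^G_s)$ is defined and is a certificate for $\mathcal G^G(s)$. By effective compactness, we can $A$-compute:

- a level $L_0\ge|\tau|$ and, for each $\tau'\in T$ of length $L_0$ extending $\tau$, a pair $(r,k)$ with $1\le k<r/4$ that equals $(r^G_s,k^G_s)$ for all $G\in[p]\cap[\tau']$ (a vacuous requirement if this set is empty);
- for each $t$, a number $m(t)$ with $m(t)\ge m^G_s(t)$ for all $G\in[p]\cap[\tau]$.

Using $v\ll w$, compute $L(s,\tau)\ge L_0$ such that $w\ge2^rv$ at all levels $n\ge L(s,\tau)$, for each of the finitely many $r$ just found.

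Let $\rho\in T$ extend $\tau$, with $|\rho|\ge L(s,\tau)$. Let $(r,k)$ be the pair assigned to $\rho\restriction L_0$. We show that $(r,k,m)$ is a certificate for $\mathcal V(s,\rho)$.

Fix $J\subseteq2^{m(t)}$ with $|J|\le t$, and a partition of $\overline{[J]}$ into $r$ clopen pieces. There are at most $2^r$ unions $C$ of $k$ pieces. For each $G\in[p]\cap[\rho]$, the triple $(r,k,m)$ is a certificate for $\mathcal G^G(s)$. So the corresponding open sets $O_{sC}$ cover $[p]\cap[\rho]$.

By compactness, for some $n\ge|\rho|$, every extension of $\rho$ in $T$ of length $n$ belongs to one of the sets $Z_{sC}$. These extensions are the leaves of a $w$-bushy tree with root $\rho$, and $w\ge2^rv$ from $\rho$ on. By (B1), one of the sets $Z_{sC}$ is $v$-big above $\rho$. This proves $(*)$.

Now apply Lemma 6.2. For $G\in[q]$, part (a) of that lemma says that $(C_j)$ is a branch of $\mathcal G^G$. Part (b) is the remaining assertion. ∎

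## 7. Proof of Theorem A

**Theorem 7.1.** *Let $\mathcal I$ be a countable Turing ideal in which every member is computable from a recoverable member. Then there is $G$ such that:*

*(a) $\{Y:Y<_TG\}=\mathcal I$;*

*(b) $G$ evades every member of $\mathcal I$;*

*(c) every $G$-computable function is bounded by a function in $\mathcal I$;*

*(d) $G$ is recoverable.*

*Proof.* Choose recoverable $A_0\le_TA_1\le_T\cdots$ cofinal in $\mathcal I$. The sequence may be constant. Consider the following countably many requirements.

1. For each $X\in\mathcal I$: $G$ computes $X$.
2. For each $\emptyset$-functional $\Gamma$: $\Gamma(G)$ is partial, lies in $\mathcal I$, or computes $G$.
3. For each $X\in\mathcal I$ and each instance in the definition of evading $X$: there is a solution computable from $A\oplus G$ for some $A\in\mathcal I$.
4. For each $e$: $\Phi^G_e$ is partial or is bounded by a function in $\mathcal I$.
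5. For each $e$: if $e$ is an index of a $G$-game, then for some $A\in\mathcal I$ that game has an $(A\oplus G)$-computable branch $(C_j)$ such that every member of $\bigcap_jC_j$ computes $G$.

List the requirements, allowing idle steps, so that any parameter $X$ at step $n$ is computable from $A_n$. Starting from $(H,H)$, build $p_0\ge p_1\ge\cdots$, where $p_n$ is an effective $A_n$-condition all of whose paths satisfy the requirement at step $n$.

For requirements 1, 2, 3 and 5, use Lemmas 6.3(b), 6.3(a), 3.3 and 6.4 respectively. For requirement 4, apply Lemma 3.2 to $\{G:\Phi^G_e\text{ is total}\}$. If $\Phi_e$ is total on $[p_n]$, effective compactness gives an $A_n$-computable bound.

Take $G\in\bigcap_n[p_n]$. By requirement 1, $A\oplus G\equiv_TG$ for every $A\in\mathcal I$. So requirements 3, 4 and 5 give (b), (c) and (d). By (b) and Proposition 1.1(a), $G$ computes a $\mathrm{DNR}^X$ function for each $X\in\mathcal I$, so $G\notin\mathcal I$. Requirements 1 and 2 now give (a). ∎

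*Proof of Theorem A.* We define recoverable degrees $\mathbf a_\beta$ by recursion, starting with $\mathbf a_0=\mathbf 0$. For $0<\beta<\omega_1$, apply Theorem 7.1 to the countable ideal generated by $\{\mathbf a_\alpha:\alpha<\beta\}$, and let $\mathbf a_\beta$ be the degree of $G$. Part (d) lets the recursion continue.

By induction and (a), the degrees strictly below $\mathbf a_\beta$ are exactly the $\mathbf a_\alpha$ with $\alpha<\beta$. By (b), $\mathbf a_\beta$ evades each of them. By induction and (c), $\mathbf a_\beta$ is hyperimmune-free. ∎

## 8. Proofs of Proposition 1.1 and Corollary 1.2

*Proof of Proposition 1.1.* For (a), let $N_i=g(i)$. Let $W_i=\{\Phi^X_i(i)\}\cap N_i$ if the computation converges, and $W_i=\emptyset$ otherwise.

For (b), define on binary strings
$$d(\xi)=2^{|\xi|}\sum_{\zeta\supseteq\xi}2^{-K^X(\zeta)}.$$
This function is $X$-computably approximable from below. It satisfies $d(\langle\rangle)\le1$ and $d(\xi)\ge2^{|\xi|-K^X(\xi)}$. For every prefix-free set $U$,
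$$\sum_{\eta\in U}2^{-|\eta|}d(\xi\eta)\le d(\xi).\tag{2}$$

Put $c_i=(i+1)!$. Choose computable lengths $0=\ell_0<\ell_1<\cdots$ with $2^{g(\ell_i)}\ge c_{i+1}$. For $\xi$ of length $\ell_i$, let $V_\xi$ be the set of strings $\eta$ of length $\ell_{i+1}-\ell_i$ such that $d(\xi\eta')>c_{i+1}$ for some $\eta'\subseteq\eta$. These sets are uniformly $X$-c.e. By (2), if $d(\xi)\le c_i$, then $V_\xi$ contains at most a fraction $1/(i+2)$ of the strings of that length.

Let $W_\xi$ be obtained by enumerating $V_\xi$ and stopping before that fraction would be exceeded. List the strings $\xi$ of lengths $\ell_0,\ell_1,\dots$ in length-lexicographic order. Along this list, the bounds $i+2$ form an order function. Since $Y$ evades $X$, it computes a map $\xi\mapsto\eta_\xi$, where $\eta_\xi$ has the appropriate length and $\eta_\xi\notin W_\xi$.

Put $\xi_0=\langle\rangle$, $\xi_{i+1}=\xi_i\eta_{\xi_i}$ and $R=\bigcup_i\xi_i$. Inductively $d(\xi_i)\le c_i$, so $W_{\xi_i}=V_{\xi_i}$. Hence, for $\ell_i\le n\le\ell_{i+1}$,
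$$2^{n-K^X(R\restriction n)}\le d(R\restriction n)\le c_{i+1}\le2^{g(n)}.$$
This continues the induction and proves (b). ∎

*Proof of Corollary 1.2.* Let $\mathcal M$ consist of the sets of degree $\mathbf a_n$ for $n<\omega$. It is a Turing ideal whose degrees are linearly ordered. It therefore contains no Martin-Löf random real, so WWKL₀ fails in it [1, Lemma 1.3].

Let $g\in\mathcal M$ be nondecreasing and unbounded, with $g\ge2$. By hyperimmune-freeness, the function $k\mapsto\min\{n:g(n)\ge k\}$ is bounded by a strictly increasing computable function $u$. Then
$$g'(n)=\max\big(\{2\}\cup\{k:u(k)\le n\}\big)$$
is an order function with $g'\le g$. If $X$ has degree $\mathbf a_n$, apply Proposition 1.1 to $g'$ and a set $Y$ of degree $\mathbf a_{n+1}$. ∎

## References

1. K. Ambos-Spies, B. Kjos-Hanssen, S. Lempp and T. A. Slaman, *Comparing DNR and WWKL*, J. Symbolic Logic 69 (2004), 1089–1104. arXiv:1408.2281.
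2. M. Cai, N. Greenberg and M. McInerney, *DNR and incomparable Turing degrees*, Forum Math. Sigma 4 (2016). arXiv:1504.02805.
3. I. Dinur and E. Friedgut, *Intersecting families are essentially contained in juntas*, Combin. Probab. Comput. 18 (2009).
4. I. Dinur and S. Safra, *On the hardness of approximating minimum vertex cover*, Ann. of Math. 162 (2005).
5. R. Downey and D. Hirschfeldt, *Algorithmic Randomness and Complexity*, Springer, 2010.
6. E. Friedgut, *Boolean functions with low average sensitivity depend on few coordinates*, Combinatorica 18 (1998).
7. N. Greenberg and J. S. Miller, *Diagonally non-recursive functions and effective Hausdorff dimension*, Bull. London Math. Soc. 43 (2011), 636–654.
8. T. E. Harris, *A lower bound for the critical probability in a certain percolation process*, Proc. Cambridge Philos. Soc. 56 (1960).
9. C. G. Jockusch, Jr., *Degrees of functions with no fixed points*, in Logic, Methodology and Philosophy of Science VIII, North-Holland, 1989.
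10. M. Khan and J. S. Miller, *Forcing with bushy trees*, Bull. Symbolic Logic 23 (2017). arXiv:1503.08870.
11. M. Kumabe and A. E. M. Lewis, *A fixed-point-free minimal degree*, J. London Math. Soc. 80 (2009).
12. A. E. M. Lewis, *$\Pi^0_1$ classes, strong minimal covers and hyperimmune-free degrees*, Bull. London Math. Soc. 39 (2007).
13. L. Liu, *Which DNR can be minimal*, arXiv:1912.09053.
14. L. Liu, *Coding power of diagonally non computable functions*, arXiv:2612.10667 (December 2026).
15. P. Manurangsi and W. Suksompong, *Computing a small agreeable set of indivisible items*, Artificial Intelligence 268 (2019).
16. R. O'Donnell, *Analysis of Boolean Functions*, Cambridge University Press, 2014.
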